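\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dep}{{\rm dp}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Depth and reduced factorizations in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, reflections, depth, reduced reflection length, Bruhat order.}

\begin{abstract}
Bagno, Biagioli, Novick, and Woo proved that, in a classical finite Coxeter group, the depth of an element is the average of its length and its reduced reflection length. They asked whether this holds in every Coxeter group. We determine exactly when it holds: each irreducible component must be finite and not of type $H_4$, or right-angled, or of type $\wt C_2$ or $\wt G_2$. We also determine the Coxeter groups on which depth is monotone for Bruhat order, and we compute depth in every affine Weyl group up to a bounded error. No computer calculation is needed.
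\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, let $\ell$ be its length function, and let $T$ be its set of reflections. The {\bf depth} of a reflection $t$ is $\dep(t):=(\ell(t)+1)/2$, which is also the depth of its positive root in the sense of \cite[\S 4.6]{BB}. Petersen and Tenner \cite{PT} extended this function to $W$ by setting
$$\dep(w):=\min\Big\{\sum_{i=1}^r\dep(t_i)\ \Big|\ w=t_1\cdots t_r,\ t_i\in T\Big\}.$$
They computed it for symmetric and dihedral groups.

A factorization $w=t_1\cdots t_r$ into reflections is {\bf reduced} if $\ell(w)=\sum_i\ell(t_i)$. The {\bf reduced reflection length} $\ell_R(w)$ is the least number of factors in a reduced factorization. Equivalently, it is the least number of palindromes into which a reduced word for $w$ can be cut. Bagno, Biagioli, Novick, and Woo \cite{BBNW} computed depth in types B and D by sorting algorithms whose output is a reduced factorization. It follows that
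\begin{equation}\label{eq:main}
\dep(w)=\frac{\ell(w)+\ell_R(w)}{2}
\end{equation}
for every element of a group of type A, B, or D. In \cite[\S 6]{BBNW} they ask whether this is true in all Coxeter groups, singling out the exceptional and the affine groups. They also ask for affine analogues of their formulas for depth.

Two later papers are close to these questions. Sadhukhan \cite{Sa} related these statistics, for simply laced Weyl groups, to the weight function of the quantum Bruhat graph, and showed that this weight is monotone for Bruhat order. Lewis and Tenner \cite{LT} computed a variant of depth, with different costs for the reflections, in the classical finite types and in types $\wt A$ and $\wt C$. They left depth itself open in affine types.

In this paper we decide the validity of \eqref{eq:main} for every Coxeter system. Among the irreducible finite groups it fails only in $H_4$. Among the irreducible infinite groups it holds only in the right-angled groups and in $\wt C_2$ and $\wt G_2$. For finite Weyl groups, including $F_4$, the proof is a short argument about angles between roots and does not use the results of \cite{BBNW}.

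Section~\ref{sec:def} fixes notation and states the theorems. Section~\ref{sec:pos} proves \eqref{eq:main} in all the cases where it holds. Sections~\ref{sec:H4}, \ref{sec:aff}, and \ref{sec:hyp} disprove it in type $H_4$, in the remaining affine groups, and in hyperbolic groups. Section~\ref{sec:end} completes the classification and draws consequences, and Section~\ref{sec:open} lists some questions.

\section{Definitions, Conventions, and Main Results}\label{sec:def}

\subsection{Main results}

The {\bf cost} of a factorization $w=t_1\cdots t_r$ into reflections is $\sum_i\dep(t_i)$. If $\sum_i\ell(t_i)=\ell(w)+2k$, then the cost equals
\begin{equation}\label{eq:cost}
\frac{\ell(w)+r+2k}{2}.
\end{equation}
Hence $\delta(w):=(\ell(w)+\ell_R(w))/2$ is the least cost of a reduced factorization, and $\dep(w)\le\delta(w)$. Following \cite{BBNW}, we say that depth is {\bf universally realized} by reduced factorizations in $W$ if $\dep=\delta$ on $W$. A Coxeter system is {\bf right-angled} if $m(s,s')\in\{2,\infty\}$ for all $s\ne s'$ in $S$.

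\begin{thm}\label{thm:main}
Depth is universally realized by reduced factorizations in $W$ if and only if each irreducible component of $W$ is one of the following:
\begin{enumerate}
\item finite and not of type $H_4$;
\item right-angled;
\item of type $\wt C_2$ or $\wt G_2$.
\end{enumerate}
\end{thm}

We say depth is {\bf monotone} if $\dep(v)\le\dep(w)$ whenever $v\le w$ in Bruhat order.

\begin{thm}\label{thm:mono}
Depth is monotone on $W$ if and only if each irreducible component of $W$ is a finite Weyl group, has rank two, or is of type $\wt C_2$.
\end{thm}

For the affine result, let $\Phi\subset V^*$ be an irreducible reduced crystallographic root system. For $\alpha\in\Phi$ and $\lambda\in V$ set
$$c_\alpha:=\frac12\sum_{\beta\in\Phi^+}|\beta(\alpha^\vee)|,\qquad
\|\lambda\|:=\min\Big\{\sum_{\alpha\in\Phi^+}c_\alpha|x_\alpha|\ \Big|\ \lambda=\sum_{\alpha\in\Phi^+}x_\alpha\alpha^\vee,\ x_\alpha\in\mathbb{R}\Big\}.$$
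This is the norm whose unit ball is the convex hull of the vectors $\alpha^\vee/c_\alpha$, $\alpha\in\Phi$.

\begin{thm}\label{thm:aff}
Let $W$ be the affine Weyl group of $\Phi$, acting on $V$. There are a point $p\in V$ and a constant $C$ such that, for all $w\in W$,
$$\|wp-p\|\le\dep(w)\le\|wp-p\|+C.$$
Unless $W$ has type $\wt A_1$, $\wt C_2$, or $\wt G_2$, there is a translation $w$ for which $\delta(w^N)-\dep(w^N)$ grows linearly in $N$.
\end{thm}

An element is {\bf short-braid-avoiding} if none of its reduced words has three consecutive letters $ss's$. The characterization in \cite[\S 5]{BBNW} of the elements whose depth equals their length extends as follows.

\begin{cor}\label{cor:sba}
Suppose each irreducible component of $W$ is finite (type $H_4$ is allowed), right-angled, or of type $\wt C_2$ or $\wt G_2$. Then $\dep(w)=\ell(w)$ if and only if $w$ is short-braid-avoiding.
\end{cor}

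\subsection{Conventions}

We use \cite{BB,Hu} for standard facts. If $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$, then $u$ is a {\bf prefix} and $v$ is a {\bf suffix} of $w$. We fix a point $o$ inside the fundamental chamber and write $N(w)$ for the set of walls separating $o$ from $wo$. Then $u$ is a prefix of $w$ if and only if $N(u)\subseteq N(w)$, and for $t,t'\in T$ we have
\begin{equation}\label{eq:two}
\ell(tt')=\ell(t)+\ell(t')-2\,|N(t)\cap N(t')|.
\end{equation}
We also use the following consequence of \cite[Lemma 4.6.2]{BB}:
\begin{equation}\label{eq:desc}
\text{if $s\in S$ is a descent of a reflection $t\neq s$, then $\ell(sts)=\ell(t)-2$.}
\end{equation}

\begin{lem}\label{lem:red}
Both $\dep$ and $\delta$ are additive over direct products. If $\dep=\delta$ on $W$, then the same holds in every standard parabolic subgroup $W_J$.
\end{lem}

\begin{proof}
Each reflection of a direct product lies in one factor, which gives the first claim. A reduced factorization of $w\in W_J$ has all its factors in $W_J$. Therefore $\delta_{W_J}(w)=\delta_W(w)=\dep_W(w)\le\dep_{W_J}(w)\le\delta_{W_J}(w)$.
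\end{proof}

\begin{lem}\label{lem:five}
If $\ell_R(w)\le5$, then $\dep(w)=\delta(w)$. In particular, if $\ell_R(w)\le4$ for all $w\in W$ of even length, then $\dep=\delta$ on $W$.
\end{lem}

\begin{proof}
A factorization that is not reduced has $r\ge2$ and $k\ge1$ in \eqref{eq:cost}. Thus $r+2k\ge4$. Since $r+2k$ and $\ell_R(w)$ have the same parity, $r+2k\ge\ell_R(w)$. For the second claim, remove the last letter from an element of odd length.
\end{proof}

\section{Realizing depth by reduced factorizations}\label{sec:pos}

\subsection{Elements covered by a reflection}

\begin{prop}\label{prop:crit}
The following are equivalent, and they imply $\dep=\delta$ on $W$.
\begin{enumerate}
\item Depth is monotone on $W$.
\item Every $v\ne e$ covered by a reflection in Bruhat order has $\ell_R(v)=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), and let $t\in T$ cover $v\ne e$. Then $\ell(v)=2\dep(t)-2$. By \eqref{eq:cost}, a factorization of $v$ of least cost has $r+2k\le2$. As $r$ is even and positive, $r=2$ and $k=0$.

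Now assume (2). We first show that $\delta$ is monotone. Let $w$ cover $v$, take a reduced factorization $w=t_1\cdots t_r$ of cost $\delta(w)$, and concatenate reduced words for the $t_i$. Deleting one letter gives a reduced word for $v$. This replaces one $t_i$ by an element that it covers. That element is either $e$ or a reduced product of two reflections, of total cost $\dep(t_i)$. Hence $\delta(v)\le\delta(w)$.

For any $u,v\in W$, the deletion property gives $u'\le u$ and $v'\le v$ with $uv=u'v'$ and $\ell(uv)=\ell(u')+\ell(v')$. So
$$\delta(uv)\le\delta(u')+\delta(v')\le\delta(u)+\delta(v).$$
Since $\delta(t)=\dep(t)$ for $t\in T$, we get $\delta\le\dep$. Thus $\dep=\delta$, and (1) follows.
\end{proof}

In the next two lemmas $W$ is finite or affine and acts on Euclidean space. Suppose exactly $m\ge2$ walls contain a given subspace of codimension two. Their reflections generate a dihedral group $W'$ of order $2m$. Its {\bf canonical generators} are the reflections in the two walls bounding the sector that contains $o$.

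\begin{lem}\label{lem:angle}
Suppose every acute angle between two normals of walls of $W$ is at most $\varphi$. Let $q,q'$ be the canonical generators of $W'$. If $\pi-\pi/m>2\varphi$, or if $W$ is finite and $\pi-\pi/m=2\varphi$, then the products $qq'$ and $q'q$ are reduced.
\end{lem}

\begin{proof}
Orient the normal of each wall toward $o$. The normals $\alpha,\alpha'$ of $q,q'$ make the angle $\pi-\pi/m$. The vector $qo-o$ is a negative multiple of $\alpha$, so the normal $\gamma$ of a wall in $N(q)$ has $(\gamma,\alpha)>0$. For a wall in $N(q)\cap N(q')$, the normal $\gamma$ therefore makes an angle at most $\varphi$ with both $\alpha$ and $\alpha'$. This forces $\pi-\pi/m=2\varphi$, with $\gamma$ in the plane of $\alpha$ and $\alpha'$. In that case $W$ is finite, so the wall belongs to $W'$. But the only wall of $W'$ in $N(q)$ is that of $q$, and the only one in $N(q')$ is that of $q'$. Hence $N(q)\cap N(q')=\emptyset$, and \eqref{eq:two} applies.
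\end{proof}

In an affine Weyl group, write $s_{\alpha,k}$ for the reflection in the wall $\alpha(x)=k$, so that $s_{\alpha,k}x=x+(k-\alpha(x))\alpha^\vee$.

\begin{lem}\label{lem:trans}
If $v$ is the translation by $k\alpha^\vee$ for an integer $k\geq1$, then $\ell_R(v)=2$.
\end{lem}

\begin{proof}
Let $q=s_{\alpha,\lceil\alpha(o)\rceil}$. The point $qo$ lies on the segment from $o$ to $vo$, so $q$ is a prefix of $v$. Moreover $qv$ is a reflection.
\end{proof}

\begin{prop}\label{prop:weyl}
The conditions of Proposition~\ref{prop:crit} hold in irreducible finite Weyl groups, in groups of rank two, and in type $\wt C_2$.
\end{prop}

\begin{proof}
In rank two, every element of positive even length is a reduced product of a simple reflection and a reflection. We may thus exclude rank two, and in particular $G_2$. Then $m\le4$ for every $W'$ as above. We can take $\varphi=\pi/3$ in the finite case and $\varphi=\pi/4$ in type $\wt C_2$.

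Let $t\in T$ cover $v=t't\neq e$, where $t'\in T$. If the walls of $t$ and $t'$ are parallel, use Lemma~\ref{lem:trans}. Otherwise let $W'$ be the dihedral group of their intersection, with length function $\ell'$ for its canonical generators $q,q'$. For $x\in W'$, a reflection of $W'$ shortens $x$ on the left exactly when its wall separates $o$ from $xo$. This is true for both $\ell$ and $\ell'$. So $v<t$ in the Bruhat order of $W'$, and every chain in that order is a chain in $W$. Hence $\ell'(v)=\ell'(t)-1$. As $\ell'(t)$ is odd and $1<\ell'(t)\le m\le4$, we have $m\ge3$ and $v\in\{qq',q'q\}$. Now Lemma~\ref{lem:angle} gives $\ell_R(v)=2$.
\end{proof}

\subsection{Right-angled groups}

\begin{prop}\label{prop:ra}
If $W$ is right-angled, then $\dep=\delta$ on $W$.
\end{prop}

\begin{proof}
Among the factorizations $w=t_1\cdots t_r$ of least cost, choose one with $r$ maximal. Suppose it is not reduced, and concatenate reduced words for the $t_i$. By Tits' solution of the word problem \cite[Theorem 3.3.1]{BB}, some letter $s$ has two occurrences separated only by letters that commute with $s$. They lie in different factors $t_i$ and $t_j$, with $i<j$, and $s$ is a descent of both. Replacing $t_i$ by $t_is$ and $t_j$ by $st_j$ does not change the product. By \eqref{eq:desc}, either $t_is=e$, or $t_is=s\cdot(st_is)$ is a product of two reflections of total cost $\dep(t_i)$. The same holds for $st_j$. So we can lower the cost, or keep the cost and increase $r$. Both are impossible.
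\end{proof}

\subsection{Types $H_3$ and $\wt G_2$}

Here $S=\{a,b,c\}$ with $m(b,c)=3$ and $m(a,c)=2$. We have $m(a,b)=5$ in type $H_3$ and $m(a,b)=6$ in type $\wt G_2$.

\begin{prop}\label{prop:H3}
In type $H_3$, every element $w$ of even length has $\ell_R(w)\le4$.
\end{prop}

\begin{proof}
Let $R=cbabc$, a reflection that commutes with $b$. The twelve minimal representatives of the cosets $\langle a,b\rangle z$ are
\begin{gather*}
e,\quad c,\quad c\cdot b,\quad c\cdot b\cdot a,\quad c\cdot bab,\quad c\cdot bab\cdot a,\quad R,\quad R\cdot a,\\
R\cdot a\cdot b,\quad R\cdot aba,\quad R\cdot aba\cdot b,\quad y:=R\cdot aba\cdot b\cdot c.
\end{gather*}
Write $w=xz$ with $x\in\langle a,b\rangle$ and $z$ in this list. If $\ell(z)$ is odd, then $\ell_R(x)=1$ and $\ell_R(z)\le3$. If $\ell(z)$ is even and $z\ne y$, then $\ell_R(x)\le2$ and $\ell_R(z)\le2$. The case $w=y$ is clear.

Four elements remain. The longest element $ababa\,y$ is central, so $ay=yb$ and $by=ya$. This gives the reduced factorizations
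\begin{align*}
ab\,y&=aya=aRa\cdot bab\cdot c\cdot a, & abab\,y&=ab\,y\,ba=aRa\cdot bab\cdot c\cdot aba,\\
ba\,y&=byb=b\cdot R\cdot aba\cdot bcb, & baba\,y&=ba\,y\,ab=baRab\cdot aba\cdot c\cdot b.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:G2}
In type $\wt G_2$, every element $w$ of even length has $\ell_R(w)\le4$.
\end{prop}

\begin{proof}
Let $\theta(w)\in\ZZ/6\ZZ$ be the angle of rotation of $w$, in units of $\pi/3$. This is a homomorphism on the even subgroup. We orient the plane so that $\theta(ab)=1$, $\theta(bc)=2$, and $\theta(ac)=3$.

\smallskip
\noindent{\bf Case 1:} $\theta(w)=\pm1$. Then $w$ is a rotation by $\pm\pi/3$ about a point lying on six walls. It is the product of the two canonical generators at that point. Lemma~\ref{lem:angle}, with $\varphi=\pi/3$ and $m=6$, gives $\ell_R(w)=2$.

\smallskip
\noindent{\bf Case 2:} $\theta(w)=0$. Then $w$ is the translation by a vector $\lambda$ in some closed Weyl chamber. The coroots $\mu,\nu$ on the two rays of this chamber form a basis of the coroot lattice, so $\lambda=i\mu+j\nu$ with integers $i,j\ge0$. Every root is monotone on the sequence $o$, $o+i\mu$, $o+\lambda$. Hence the translation by $i\mu$ is a prefix of $w$, and Lemma~\ref{lem:trans} gives $\ell_R(w)\le4$.

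\smallskip
In the other cases, by Case 1, it is enough to find a prefix $u$ of $w$ with $\ell_R(u)=2$ and $\theta(u)=\theta(w)\pm1$.

\smallskip
\noindent{\bf Case 3:} $\theta(w)=3$. Any of
$$b\cdot c,\quad c\cdot b,\quad a\cdot bab,\quad b\cdot aba,\quad aba\cdot c,\quad c\cdot aba$$
will serve as $u$. The elements of length $3$ with none of these prefixes are $aba$, $abc$, $bab$, and $acb$. Those of length $4$ are $abcb=acbc$ and $babc$. There are none of length $5$, because $abcba=cabac$, $babca=babac$, and $babcb=bcabc$. So either $u$ exists or $\ell(w)\le4$.

\smallskip
\noindent{\bf Case 4:} $\theta(w)=\pm2$. Replacing $w$ by $w^{-1}$ if needed, assume $\theta(w)=2$. Any of
$$ac,\quad ab,\quad babc,\quad bcba,\quad bacbabac,\quad cbabacba$$
will serve as $u$, since the last five have $\theta=1$. We list the elements of length at least $2$ with none of these prefixes by appending one letter at a time.
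$$\begin{array}{c|l}
\text{length}&\text{elements}\\ \hline
2& ba,\ bc,\ cb\\
3& bab,\ bac,\ bcb,\ cba\\
4& baba,\ bacb,\ cbab\\
5& babab,\ bacba,\ cbaba,\ cbabc\\
6& bababc,\ bacbab,\ cbabab,\ cbabac\\
7& bacbaba,\ bacbabc,\ cbababc,\ cbabacb\\
8& cbabacbc=cbababcb
\end{array}$$
Every other reduced extension of a listed element has one of the six prefixes. Up to commuting $a$ and $c$, this is either visible or follows from one of the identities
\begin{gather*}
cbac=bcba,\quad bacbc=babcb,\quad bababa=ababab,\quad cbabcb=bcbabc,\\
bababcb=babcabc,\quad cbababa=acbabab,\\
bacbabab=bcbababa,\quad bacbabcb=babcbabc.
\end{gather*}
Each listed word of length $6$ contains $bab$, and $cbabacbc=cbabc\cdot a\cdot b\cdot c$. So the listed elements of even length also have $\ell_R\le4$.
\end{proof}

\section{Depth in type $H_4$}\label{sec:H4}

Let $S=\{a,b,c,d\}$ with $m(a,b)=5$ and $m(b,c)=m(c,d)=3$, all other pairs commuting. Let $\tau=(1+\sqrt5)/2$. We write roots by their coordinates $(x_1,x_2,x_3,x_4)$ in the basis $\alpha_a,\alpha_b,\alpha_c,\alpha_d$. The generators $a,b,c,d$ act, respectively, by
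$$x_1\mapsto\tau x_2-x_1,\qquad x_2\mapsto\tau x_1+x_3-x_2,\qquad x_3\mapsto x_2+x_4-x_3,\qquad x_4\mapsto x_3-x_4.$$
Let $P=\langle a,b,c\rangle$ and $U=dcbabcd$. The reflection $U$ has root $(1,\tau,\tau,\tau)$. It commutes with $b$ and $c$, and its only descent is $d$.

\begin{prop}\label{prop:H4}
Let $t_1=babcbab$, $t_2=abaUaba$, and $w=t_1t_2$. Then $\dep(w)\le11$ and $\delta(w)\ge12$.
\end{prop}

The first inequality is immediate, since $t_1$ and $t_2$ have depths $4$ and $7$. Using $(ba)^3=(ab)^2$, we find
$$w=(babcabab)\,U\,(aba)=(babcaba)\,U\,(baba).$$
The word $x=babcabab$ is reduced, as the only other word obtainable from it by braid moves is $babacbab$. The element $U$ is minimal in $PUP$, and $P\cap UPU=\langle b,c\rangle$. The only left descent of $aba$ is $a$, and so is the only right descent of $babcaba$. The standard decomposition of double cosets \cite[\S 2.1]{GP} now shows that $\ell(w)=18$, that $Uaba$ is minimal in $Pw$, and that $babcabaU$ is minimal in $wP$. Hence the prefixes in $P$ of $w$, $bw$, and $w^{-1}$ are the prefixes of $x$, $bx=abcabab$, and $abab$, respectively. A direct calculation gives
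\begin{equation}\label{eq:H4}
w(\alpha_b)=\alpha_d,\qquad w(\alpha_c+\alpha_d)=\alpha_b+\alpha_c.
\end{equation}
In particular $d$ is not a left descent of $w$ or of $bw$.

\begin{lem}\label{lem:H4}
A reflection that is a prefix of $w$ is $b$ or $bab$. A reflection that is a prefix of $bw$ is $a$ or $aba$. A reflection that is a suffix of $w$ is $a$, $aba$, or $d$.
\end{lem}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:H4}]
We must show $\ell_R(w)\ge6$. Since $\ell(w)=18$, the lemma rules out $\ell_R(w)=2$. Suppose $w=r_1r_2r_3r_4$ is a reduced factorization.

The roots of $t_1$ and $t_2$ are $(\tau,\tau^2,1,0)$ and $(\tau^2,\tau^2,\tau,\tau)$. They span the kernel of the linear map $(x_1-\tau x_3,\ x_2-\tau^2x_3+x_4)$. The roots of the reflections in the lemma have the following images under this map:
$$b\mapsto(0,1),\quad bab\mapsto(1,\tau),\quad a\mapsto(1,0),\quad aba\mapsto(\tau,1),\quad d\mapsto(0,1).$$
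A product of four reflections with linearly independent roots is not a product of two reflections \cite[Lemma 3]{Ca}. Applied to $r_1t_1t_2r_4=r_2r_3$, this shows that the images for $r_1$ and $r_4$ are proportional. So $r_1=b$, and then $r_2\in\{a,aba\}$. But now the four reflections on the left of $r_2\,b\,t_1t_2=r_3r_4$ have independent roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H4}]
For reflections in $P$, inspect the prefixes of $x$, $bx$, and $abab$.

Let $r\notin P$ be a reflection with $\ell(r)\le18$. By \eqref{eq:desc}, we can write $r=zr_0z^{-1}$ with $z\in P$ and $\ell(r)=2\ell(z)+\ell(r_0)$, where the only descent of $r_0$ is $d$. The root of $r_0$ is then the unique antidominant root in its $P$-orbit. The positive roots with $x_4\ne0$ form four $P$-orbits, with $x_4=1,\tau,\tau^2,2\tau$ and sizes $12,20,12,1$. Their antidominant members are $\alpha_d$, the root of $U$, the root $(\tau^3,2\tau^2,\tau^2+1,\tau^2)$, and the highest root. The corresponding reflections have lengths $1$, $7$, $23$, and $45$. So $r_0\in\{d,U\}$. No right descent of $z$ commutes with $r_0$. Hence either $z=e$, or $z$ has a single right descent, which is $c$ if $r_0=d$ and $a$ if $r_0=U$.

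Suppose $r$ is a prefix of $w$ or of $bw$. Then $z$ is a prefix of $x$ or of $bx$, and $d$ is not a descent of $r$. The latter excludes $z\in\langle a,b\rangle$. The other prefixes of $x$ are
$$babc,\quad babca,\quad babcab,\quad babcaba,\quad babcabab,$$
with right descent sets $\{c\}$, $\{a,c\}$, $\{b\}$, $\{a\}$, $\{b\}$. For $bx$, delete the first letter of each; the descent sets are the same. If $z$ is $babc$ or $abc$, then $r=z'\,dcd\,z'^{-1}$ with $z'\in\langle a,b\rangle$, so $d$ is a descent of $r$. If $z$ is $babcaba$ or $abcaba$, then $\ell(r)\ge19$. Both are impossible.

Suppose $r$ is a suffix of $w$. Then $z$ is a prefix of $abab$, so $r$ is one of $d$, $U$, $aUa$, and $t_2$. The last three send $\alpha_c+\alpha_d$ to a negative root. By \eqref{eq:H4}, they are not suffixes of $w$.
\end{proof}

\section{Depth in affine types}\label{sec:aff}

Let $W$ be the affine Weyl group of $\Phi$, with $0<\alpha(o)<1$ for $\alpha\in\Phi^+$. Write $\dep(\alpha)$ for $\dep(s_{\alpha,0})$. As Lewis and Tenner \cite{LT} do for their cost function, we obtain a lower bound from a subadditive measure of displacement. We need the bound to be strict on every reflection.

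\begin{lem}\label{lem:p}
There is a point $p\in V$ with $\|tp-p\|<\dep(t)$ for all $t\in T$.
\end{lem}

\begin{proof}
Let $\alpha\in\Phi^+$. The points $o$, $s_{\alpha,0}o$, and $s_{\alpha,k}o=s_{\alpha,0}o+k\alpha^\vee$ are collinear, and $2|k|c_\alpha$ walls separate the last two. Therefore
$$\dep(s_{\alpha,k})=\begin{cases}\dep(\alpha)-kc_\alpha& k\le0,\\ kc_\alpha-\dep(\alpha)+1& k\ge1.\end{cases}$$
(See \cite{BHS} for a study of this periodicity.) In particular $\dep(\alpha)\le c_\alpha$. Since $\|s_{\alpha,k}p-p\|\le c_\alpha|k-\alpha(p)|$, it suffices to find $p$ with
\begin{equation}\label{eq:p}
0<\dep(\alpha)-c_\alpha\alpha(p)<1\qquad\text{for all }\alpha\in\Phi^+.
\end{equation}

\noindent{\bf Simply laced types.} Here $\dep(\alpha)$ is the height of $\alpha$, and $c_\alpha=h-1$, where $h$ is the Coxeter number. Let each simple root take the value $1/h$ at $p$. The difference in \eqref{eq:p} is $\dep(\alpha)/h$.

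\smallskip
\noindent{\bf Types $B_n$ and $C_n$.} For $i<j$, the roots $e_j-e_i$ and $e_j+e_i$ have depths $j-i$ and $i+j-1$, and the positive root proportional to $e_i$ has depth $i$ \cite[Lemma 3.1]{BBNW}. Let $M=2n-1$ in type $B_n$ and $M=2n$ in type $C_n$. Then $c_{e_j\pm e_i}=M-1$. Also $c_{e_i}=M$ in type $B_n$, and $c_{2e_i}=M/2$ in type $C_n$. Take $e_i(p)=(i-\frac12)/M$. The difference in \eqref{eq:p} is $\dep(\alpha)/M$ for $\alpha=e_j\pm e_i$, and $\frac12$ for the other roots.

\smallskip
\noindent{\bf Type $F_4$.} Here $c_\alpha$ is $8$ for long roots and $11$ for short roots. Let the long simple roots take the value $0.1$ at $p$, and the short ones $0.068$. Let $A$ and $B$ be the sums of the coefficients in $\alpha$ of the long and of the short simple roots. A long root has depth $A+B/2$, so the difference is $0.2A-0.044B$, where $(A,B)$ is one of
$$(1,0),(2,0),(1,2),(2,2),(3,2),(1,4),(2,4),(3,4),(3,6),(4,6),(5,6).$$
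A short root has depth $A+B$, so the difference is $0.252B-0.1A$, where $(A,B)$ is one of
$$(0,1),(0,2),(1,1),(2,1),(1,2),(2,2),(1,3),(2,3),(3,3),(3,4),(3,5).$$
All these differences lie in $[0.024,0.96]$.

\smallskip
\noindent{\bf Type $G_2$.} Here $c_\alpha$ is $3$ for long roots and $5$ for short roots. Let the long and short simple roots take the values $0.25$ and $0.1$. For the roots of depths $1,2,3$, the values of $c_\alpha\alpha(p)$ are $0.75$, $1.65$, $2.4$ (long) and $0.5$, $1.75$, $2.25$ (short).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
The group $W$ acts by isometries of $\|\cdot\|$, so $w\mapsto\|wp-p\|$ is subadditive. Lemma~\ref{lem:p} then gives the lower bound.

For the upper bound, let $\lambda=w(0)$, so that $\|\lambda\|-\|wp-p\|$ is bounded. Take an expression $\lambda=\sum x_\alpha\alpha^\vee$ attaining $\|\lambda\|$, and round each $x_\alpha$ toward $0$ to an integer $k_\alpha$. Then $w$ is the product of the translations $s_{\alpha,k_\alpha}s_{\alpha,0}$ and of an element from a fixed finite set. Each of these translations has depth at most $|k_\alpha|c_\alpha+2\dep(\alpha)$, which gives the bound.

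Now suppose $\Phi$ has type $A_2$ or rank at least $3$. There are at most two dominant coroots, and only one in type $A_2$. So some fundamental coweight is not proportional to a coroot. Let $\lambda$ be a positive multiple of it in the coroot lattice, and let $w$ be the translation by $\lambda$.

Take a reduced factorization $w^N=t_1\cdots t_r$, and put $w_i=t_1\cdots t_i$. For each $i$ we have $w_io-w_{i-1}o=x\alpha^\vee$ for some root $\alpha$ and real $x$. The roots vanishing on $\lambda$ have common kernel $\mathbb{R}\lambda$, so for one of them, say $\beta$, the integer $\beta(\alpha^\vee)$ is nonzero. No wall $\beta=k$ lies in $N(w^N)$, and hence none lies in $N(w_{i-1})$ or $N(w_i)$. Thus $|x\beta(\alpha^\vee)|<1$, and $|x|<1$. So $t_i$ moves $o$ a bounded distance, and all the $t_i$ lie in a finite set independent of $N$. By Lemma~\ref{lem:p}, there is $\varepsilon>0$ with $\dep(t)\ge(1+\varepsilon)\|tp-p\|$ on this set. Therefore
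$$\delta(w^N)\ge(1+\varepsilon)N\|\lambda\|,\qquad\text{while}\qquad\dep(w^N)\le N\|\lambda\|+C.\qedhere$$
\end{proof}

\section{Depth in hyperbolic types}\label{sec:hyp}

In this section $W$ is generated by the reflections in the facets of a simplex of finite volume in hyperbolic space $\HH^n$, where $n\ge2$. We use the ball model. The walls are locally finite, $W$ contains loxodromic elements, and every orbit of $W$ on the boundary sphere is dense; see \cite{Ra}.

\begin{prop}\label{prop:hyp}
If $3\le m(s,s')<\infty$ for some $s,s'\in S$, then $\dep\ne\delta$ on $W$.
\end{prop}

We will construct two long reflections $t_1,t_2$ such that $N(t_1)\cap N(t_2)$ is a single wall, and such that the geodesic from $o$ to $t_1t_2o$ has no large symmetries other than the two obvious ones. The first lemma provides the wall.

\begin{lem}\label{lem:open}
Under the hypothesis of Proposition~\ref{prop:hyp}, there are a wall $H$ whose reflection is not in $S$, and open subsets $O_1,O_2$ of the closed ball, each meeting the boundary, such that $N(u_1)\cap N(u_2)=\{H\}$ whenever $u_1o\in O_1$ and $u_2o\in O_2$.
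\end{lem}

\begin{proof}
Let $F$ be the face of the fundamental simplex fixed by $s$ and $s'$. Let $B$ be a small ball centered at a relative interior point of $F$, meeting only the walls that contain $F$. At least three walls contain $F$. Let $H$ be one other than those of $s$ and $s'$. Take the line in $H$ through the center of $B$ and perpendicular to $F$. It crosses every other wall containing $F$ transversally.

Choose neighborhoods of the two ends of this line so small that each of these other walls separates them, and that every segment from one neighborhood to the other meets $B$. A wall in $N(u_1)\cap N(u_2)$, with $u_1o$ and $u_2o$ in the two neighborhoods, separates $o$ from a point of $B$. Since $B$ meets the fundamental chamber, this wall meets $B$. So it contains $F$, and it must be $H$. Let $O_1,O_2$ be the parts of the two neighborhoods lying strictly on the side of $H$ away from $o$.
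\end{proof}

\begin{lem}\label{lem:thin}
For every $C$ there is $C'$ with the following property. If the segment $[o,wo]$ lies within distance $C$ of the orbit $Wo$, and $u$ is a prefix of $w$, then $uo$ lies within distance $C'$ of $[o,wo]$.
\end{lem}

\begin{proof}
Suppose not. After translating by elements of $W$, we obtain $x_k,y_k,z_k\in W$ such that no wall separates $y_ko$ from both $x_ko$ and $z_ko$, the point $q_k$ of $[x_ko,z_ko]$ nearest to $y_ko$ is within $C$ of $o$, and $\ell(y_k)\to\infty$. Pass to a subsequence so that $x_ko$, $y_ko$, $z_ko$ converge in the closed ball to $\xi$, $\eta$, $\zeta$. Then $\eta$ is on the boundary. At $q_k$, the direction of $y_ko$ makes an angle at least $\pi/2$ with any direction along the segment. Hence $\eta\ne\xi$ and $\eta\neq\zeta$.

Choose reduced words for the $y_k$. By a diagonal argument, we may assume that for each $j$ their $j$-th letters are eventually constant. This gives infinitely many walls, each lying in $N(y_k)$ for all large $k$. The closed half-balls that they cut off from $o$ all contain $\eta$, and their Euclidean diameters tend to $0$ by local finiteness. One of them therefore misses $\xi$ and $\zeta$. For large $k$ its wall separates $y_ko$ from both $x_ko$ and $z_ko$, a contradiction.
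\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Fix a loxodromic $g\in W$, with axis $L$, translation length $\kappa$, and attracting point $g^+$. In a discrete group, distinct axes have no common endpoint \cite[\S 5.5]{Ra}. Also, only finitely many translates of $L$, up to the action of $\langle g\rangle$, come within a given distance of $L$. Consequently:
\begin{itemize}
\item[$(*)$] For each $C$, the intersections of the $C$-neighborhoods of two distinct translates of $L$ have uniformly bounded diameter.
\end{itemize}
By density of orbits, we can choose $s\in S$ with $sL\ne L$, and $z_1,z_2\in W$ with $z_ig^+\in O_i$ and $z_1L\ne z_2L$. For a large integer $N$, let
$$x_1=z_1\,g^{N}sg^{2N}s\cdots sg^{16N},\qquad x_2=z_2\,g^{17N}sg^{18N}s\cdots sg^{32N},$$
and put $t_i=x_isx_i^{-1}$ and $w=t_1t_2$. Below, $O(1)$ denotes a bound independent of $N$.

\smallskip
\noindent{\bf Step 1: The geodesic $[o,wo]$.} We have
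$$w=z_1\,g^{e_1N}y_1\,g^{e_2N}y_2\cdots y_{63}\,g^{e_{64}N}z_2^{-1},$$
where $y_{32}=z_1^{-1}z_2$, all other $y_i$ equal $s$, and
$$(e_1,\dots,e_{64})=(1,\dots,16,\,-16,\dots,-1,\,17,\dots,32,\,-32,\dots,-17).$$
Let $u_i$ be the part of this product before $g^{e_iN}$, and let $L_i=u_iL$. Then $L_i\ne L_{i+1}$ for all $i$, and $t_1L_i=L_{33-i}$ for $i\le16$.

The product describes a path from $o$ to $wo$ that follows each $L_i$ for a distance $|e_i|N\kappa$, with connecting segments of bounded length. Near the passage from $L_i$ to $L_{i+1}$, the path is a translate of part of one of finitely many fixed paths. Each of these consists of two rays with different endpoints joined by a segment, and so is a quasi-geodesic. By the local-to-global principle and the stability of quasi-geodesics \cite[Chapitre 3]{CDP}, for large $N$ our path is a quasi-geodesic with constants independent of $N$, and it is at Hausdorff distance $O(1)$ from $[o,wo]$. Thus $[o,wo]$ is a union of consecutive intervals $I_1,\dots,I_{64}$, where $I_i$ has length $|e_i|N\kappa+O(1)$ and lies within $O(1)$ of the part of the path on $L_i$. In particular $[o,wo]$ lies within $O(1)$ of $Wo$.

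The same reasoning applies to $t_1$, $t_2$, and $w^{-1}$. As $N\to\infty$, it shows that $t_1o$ and $wo$ tend to $z_1g^+$, while $t_2o$ and $w^{-1}o$ tend to $z_2g^+$. By Lemma~\ref{lem:open} and \eqref{eq:two}, for large $N$ we have
\begin{equation}\label{eq:hyp}
\ell(w)=\ell(t_1)+\ell(t_2)-2,\qquad N(w)\cap N(w^{-1})=\{H\}.
\end{equation}
Suppose $\dep(w)=\delta(w)$. By \eqref{eq:cost} and \eqref{eq:hyp}, there is a reduced factorization $w=r_1\cdots r_k$ with $k\le4$. Put $w_j=r_1\cdots r_j$. The reflection $\rho_j=w_jw_{j-1}^{-1}$ exchanges $w_{j-1}o$ and $w_jo$. Apply Lemma~\ref{lem:thin} successively to the prefix $w_{j-1}$ of $w_j$, for $j=k,\dots,1$. This gives points $o=q_0,q_1,\dots,q_k=wo$, in this order along $[o,wo]$, with $q_j$ within $O(1)$ of $w_jo$.

\smallskip
\noindent{\bf Step 2: Some $\rho_j$ equals $t_1$.} At least $13$ of the intervals $I_1,\dots,I_{16}$ have no $q_j$ in their interior. Hence four consecutive ones, say $I_{i-1},\dots,I_{i+2}$, lie in a single segment $[q_{j-1},q_j]$. Let $f$ be the isometry reversing this segment. On the segment, $\rho_j$ agrees with $f$ up to $O(1)$.

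For $i-1\le l\le i+2$, the interval $f(I_l)$ therefore lies within $O(1)$ of $\rho_jL_l$. By $(*)$, if it overlaps $I_m$ in more than a certain bounded length, then $L_m=\rho_jL_l$. Consecutive lines $L_m$ are distinct and all the $I_m$ are long. So there is exactly one such $m=m(l)$, and $f(I_l)$ is contained in $I_{m(l)}$ up to $O(1)$. Since $L_l\ne L_{l+1}$ and $f$ reverses order, $m(l+1)=m(l)-1$.

It follows that for the two middle indices $l=i,i+1$, the interval $f(I_l)$ equals $I_{m(l)}$ up to $O(1)$. Comparing lengths gives $|e_{m(l)}|=l$, that is, $m(l)\in\{l,33-l\}$. Together with $m(i+1)=m(i)-1$, this forces $m(l)=33-l$ for both indices. Hence $\rho_jL_l=t_1L_l$ for $l=i,i+1$.

Let $q$ be the unique point of $L_i$ nearest to $L_{i+1}$. Then $\rho_jq=t_1q$, since both are the point of $L_{33-i}$ nearest to $L_{32-i}$. Now $q$ is within $O(1)$ of $I_i\cap I_{i+1}$, and $t_1q$ is within $O(1)$ of $I_{32-i}\cap I_{33-i}$. As $i\le14$, we have $t_1q\ne q$. Only one reflection exchanges two given distinct points, so $\rho_j=t_1$.

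\smallskip
\noindent{\bf Step 3: The contradiction.} The same argument, applied to $I_{49},\dots,I_{64}$, gives an index $j'\ge j$ with $\rho_{j'}=wt_2w^{-1}=t_1t_2t_1$. Since $t_1\ne t_2$, we have $j'>j$. If $j=1$, then $t_1$ is a prefix of $w$. If $j'=k$, then $t_2$ is a suffix of $w$. Both contradict the length in \eqref{eq:hyp}. Hence $k=4$, $j=2$, and $j'=3$, which means that $t_1=r_1r_2r_1$ and $t_2=r_4r_3r_4$. Then
$$t_1t_2=r_1r_2r_3r_4=t_1r_1r_4t_2,$$
so $r_1=r_4$. A descent of this reflection is a left descent of both $w$ and $w^{-1}$. This contradicts \eqref{eq:hyp}, because the reflection in $H$ is not in $S$.
\end{proof}

\section{Proofs of the classifications and the corollary}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:red}, we may assume $W$ is irreducible. The groups in the list satisfy $\dep=\delta$ by Propositions~\ref{prop:crit}, \ref{prop:weyl}, and \ref{prop:ra}, and by Propositions~\ref{prop:H3} and \ref{prop:G2} together with Lemma~\ref{lem:five}. The other finite and affine groups do not, by Proposition~\ref{prop:H4} and Theorem~\ref{thm:aff}. (Type $\wt A_1$ is right-angled.)

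Suppose $W$ is not finite, affine, or right-angled. We choose a subset $J\subseteq S$ as follows. If the Coxeter diagram has an edge labeled $\infty$, then by connectedness some such edge shares a vertex with an edge of finite label; let $J$ consist of the three vertices of these two edges. Otherwise, let $J$ be a minimal subset on which the standard bilinear form is not positive semidefinite.

In both cases $J$ is connected and contains an edge of finite label. The form is indefinite on $J$ and positive semidefinite on each proper subset. It is also nondegenerate on $J$: otherwise we could add a vector of the radical to a negative vector to make one coordinate vanish. These conditions characterize the hyperbolic Coxeter systems \cite[\S 6.8]{Hu}, so $W_J$ is generated by the reflections in the facets of a hyperbolic simplex of finite volume. Proposition~\ref{prop:hyp} and Lemma~\ref{lem:red} show that $\dep\ne\delta$ on $W$.
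\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Again we may assume $W$ is irreducible. Proposition~\ref{prop:weyl} gives one direction. For the other, Proposition~\ref{prop:crit} and Theorem~\ref{thm:main} leave only $H_3$, $\wt G_2$, and the right-angled groups of rank at least $3$ to be excluded. Each has distinct generators $a,b,c$ with $m(a,b)\ge5$ and $m(b,c)\ge3$. The reflection $babcbab$ has length $7$ and covers $v=babcab$. The only other possible reduced word for $v$ is $babacb$. So the only reflections that are prefixes of $v$ are $b$ and $bab$, and neither $abcab$ nor $cab$ is a reflection. Hence $\ell_R(v)\ne2$, and depth is not monotone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sba}]
We may assume $W$ is irreducible. Every reflection has a palindromic reduced word, so $\delta(w)=\ell(w)$ exactly when $w$ is short-braid-avoiding, as observed in \cite[\S 5]{BBNW}. By Theorem~\ref{thm:main}, it remains to prove $\dep(w)=\delta(w)$ for short-braid-avoiding $w$ in type $H_4$.

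A reduced word for such a $w$ is also a reduced word for a fully commutative element of the symmetric group $S_5$. Hence $\ell(w)\le6$, with equality only for $bacbdc$ and its inverse. Lemma~\ref{lem:five} handles $\ell(w)\le5$. For $w=bacbdc$, by \eqref{eq:cost}, a factorization of cost less than $6$ would have $r=2$. By a theorem of Dyer \cite{Dy}, the least number of reflections with product $w$ equals the least number of letters whose deletion from a reduced word for $w$ leaves $e$. The two deleted letters would have to be $a$ and $d$, but $bcbc\ne e$.
\end{proof}

\begin{exa}
The corollary does not extend to all Coxeter groups. In type $\wt A_2$, with generators $a,b,c$, the element $abcabcab$ is short-braid-avoiding of length $8$. It equals $abcba\cdot bacab$, so its depth is at most $6$.
\end{exa}

\section{Open questions and further remarks}\label{sec:open}

Theorem~\ref{thm:main} concerns whole groups. The problem from \cite{BBNW} of describing the individual elements with $\dep(w)=\delta(w)$ remains open in the groups outside our list. The counterexamples of Sections~\ref{sec:H4} and \ref{sec:hyp} give only a gap of at least one, while Theorem~\ref{thm:aff} gives a linear gap.

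\begin{que}
Is $\delta-\dep$ unbounded on every infinite irreducible Coxeter group on which it is not zero? What is its maximum in type $H_4$?
\end{que}

Type $H_4$ shows that the conclusion of Corollary~\ref{cor:sba} is strictly weaker than \eqref{eq:main}.

\begin{que}
In which Coxeter groups does every short-braid-avoiding element have depth equal to its length?
\end{que}

\end{document}
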